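# The Optimal Hierarchy of Baryon Magnetic Moments in the $1/N_c$ Expansion with Flavor Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic moments of the ground state baryons are classified to all orders in $1/N_c$, $SU(3)$ breaking $\epsilon$ and isospin breaking $\eta$. For every $N_c$ there is a basis of monomials whose orders follow from counting their factors, and the large-$N_c$ counting rules allow no further suppression. The 27 corresponding combinations of moments are given for $N_c=3$. Eight of the seventeen $SU(3)$-breaking levels in the hierarchy of Jenkins gain a power of $1/N_c$. Eleven operators suffice through order $\epsilon/N_c$, which yields a new sum rule among the measured moments.

## I. Introduction

The octet and decuplet baryons have 27 diagonal and transition magnetic moments, which have long been a testing ground for the $1/N_c$ expansion [1–5]. Two complete operator bases are known. Lebed and Martin [5] ordered a basis in $1/N_c$ alone. They also carried the joint expansion in $SU(3)$ breaking through order $\epsilon/N_c$, where they found twelve operators. Jenkins [1] used operators of definite $SU(3)$ type to assign every combination of moments an order in both $1/N_c$ and flavor breaking, as had been done for the masses [8]. Later work has concentrated on one-loop chiral corrections [6,7].

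An order obtained from a particular basis is only an upper bound. The leading matrix elements of two operators can coincide, and a coefficient can be small because it needs a quark loop. For example, $G^{iQ}$ and $G^{i\overline Q}$ are both counted as $O(N_c)$ in Ref. [1], but their difference $J^i/3-J_s^i$ is $O(1)$.

The main result of this paper is the hierarchy in which all such suppressions are accounted for. It is given for arbitrary $N_c$ by Eq. (8) and for QCD by Table IV, and it is shown to be optimal. The only dynamical input is the standard large-$N_c$ counting [9,10]. Expansions in the charge matrix and the strange quark projector were used in Refs. [3,5,11]. The new elements here are their reduction to an independent set at all orders, the proof of optimality, and the resulting relations.

Section II sets up the expansion and reviews the symmetry limit. Section III derives the general hierarchy and its optimality. Section IV gives the relations for $N_c=3$ and compares them with earlier work, with experiment and with a chiral loop. Section V concludes.

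## II. $SU(3)$ Flavor Symmetry Analysis

The ground state baryons form the symmetric $N_c$-quark representation of spin-flavor $SU(6)$. The quark charges are continued in $N_c$ so that anomalies cancel [13,6]:

$$Q_u=y+\tfrac12,\qquad Q_d=Q_s=y-\tfrac12,\qquad y=\frac1{2N_c}. \tag{1}$$

Let $\hat Q$ be the charge matrix, $\hat S={\rm diag}(0,0,1)$, and $J_r$ the total spin of the quarks of flavor $r$. Five one-body operators are needed: the charge $Q$, the strange quark number $S$, and the vectors

$$J=J_u+J_d+J_s,\qquad K=J_s,\qquad G=\sum_rQ_rJ_r .$$

Spin, isospin and strangeness are held fixed as $N_c\to\infty$. Then $G$ is $O(N_c)$, while $J$, $K$, $S$ and $Q=I_3+(1-S)/2$ are $O(1)$.

The counting rules [9,10,3] state that the magnetic moment $M$ is a sum of normal-ordered quark operators. A $b$-body operator with $\ell$ flavor traces, which represent quark loops, has a coefficient of order

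$$N_c^{\,1-b-\ell}. \tag{2}$$

As usual, this rule is applied term by term. Terms proportional to ${\rm tr}\,\hat Q=(3-N_c)/2N_c$ vanish in QCD and are omitted.

For vectors $V$ and $V'$, define

$$D_V=J\,(J\!\cdot\!V),\qquad O_V=\tfrac12\{J^2,V\}-D_V,\qquad [VV']=\tfrac12\{J\!\cdot\!V,V'\}.$$

In the $SU(3)$ limit with $N_c=3$, $M$ is a combination of $G$, $QJ/N_c$, $D_G/N_c^2$ and $O_G/N_c^2$ [10]. The first term is $O(N_c)$ and the others are $O(1/N_c)$.

Moments are denoted by particle names, with the phases and spin states of Table I of Ref. [1]. Let $B^*$ be the decuplet baryon with the quark content of the octet baryon $B$. For $B\ne\Lambda$, let $t_B$ be their transition moment divided by $\sqrt2$. Also set

$$w=\sqrt3\,\Lambda\Sigma^0,\qquad \tau=\sqrt{3/2}\;\Lambda\Sigma^{*0}.$$

Table I lists the octet and transition elements of $G$ and $K$ for $N_c=3$. In the decuplet, $G^3=Q/2$ and $K^3=S/2$. The scalar $J\cdot V$ equals $\frac32V^3$ in the octet, where it is a matrix in the $(\Lambda,\Sigma^0)$ sector, and $\frac52V^3$ in the decuplet. It has no octet-decuplet elements. All $N_c=3$ matrix elements below follow from these rules.

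The nine combinations

$$\begin{aligned}
Z_B&=B^*-3B+3t_B, && B=p,\ \Sigma^+,\ \Sigma^0,\ \Sigma^-,\\
Z_B&=B^*-3B-3t_B, && B=n,\ \Xi^0,\ \Xi^-,\\
Z_\Lambda&=\Sigma^{*0}-3\Lambda-3t_{\Sigma^0}, && Z_w=-3(w+\tau)
\end{aligned}\tag{3}$$

are sum rules of the additive quark model (compare Refs. [15,2]). They vanish on $J$, $G$ and $K$ multiplied by any function of $Q$ and $S$.

## III. $SU(3)$ Breaking Analysis

Write the quark mass matrix, in hadronic units, as $m_0+\epsilon\hat S+\eta\hat Q$. Thus $\epsilon\propto m_s-m_d$ and $\eta\propto m_u-m_d$. A term of order $\epsilon^k\eta^j$ contains $k$ factors of $\hat S$ and $j+1$ factors of $\hat Q$, one of which comes from the current. Virtual photons are neglected.

### A. Operator Basis

The flavor structure of a term consists of products of $\hat Q$ and $\hat S$ on quark lines and in traces, times a permutation of the lines. On symmetric states a flavor permutation can be replaced by a spin permutation, which is a polynomial in Pauli matrices. Products on one line reduce by

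$$\hat S^2=\hat S,\qquad \hat Q\hat S=Q_d\hat S,\qquad \hat Q^2=2y\hat Q+\tfrac14-y^2. \tag{4}$$

A line with no spin or flavor matrix can be summed over. This lowers $b$ by one and gives a factor $O(N_c)$, so Eq. (2) is preserved.

Hermiticity and time reversal require an odd number of Pauli matrices. A vector formed from an odd number of vectors needs no antisymmetric tensor. Every term is therefore a normal-ordered product of one vector $J$, $G$ or $K$, powers of $Q$ and $S$, and scalar products of these vectors.

Three of the six scalar products are redundant. To see this, put all $N_c$ quarks in the same one-quark state. An operator on the symmetric representation is determined by its expectation values in these coherent states. For a normal-ordered $b$-body product, the expectation value is $N_c!/(N_c-b)!$ times the product of one-quark expectation values, which are denoted by bars.

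The vectors $\bar J_r$ are arbitrary, except that $2|\bar J_r|$ is the probability of flavor $r$. Since $\bar J_u=\bar G-Q_d\bar J$, and the probability of $u$ is $\bar Q-Q_d$, the conditions for $s$, $u$ and $d$ give

$$\begin{aligned}
\bar K^2&=\tfrac14\bar S^2,\\
(\bar G-Q_d\bar J)^2&=\tfrac14(\bar Q-Q_d)^2,\\
\bar K\!\cdot\!\bar G&=\bar J\!\cdot\!\bar G+Q_u\,\bar J\!\cdot\!\bar K-\tfrac14\left(\bar Q+Q_u\bar S-\bar Q\bar S\right)+y\left(\tfrac14-\bar J^2\right).
\end{aligned}\tag{5}$$

These identities eliminate $K^2$, $G^2$ and $K\cdot G$. When they lower $b$ to $b'$, the ratio of factorials is $O(N_c^{b-b'})$, so Eq. (2) is again preserved. The remaining monomials are

$$\mathcal O=V\,Q^{a_1}S^{a_2}(J^2)^{a_3}(J\!\cdot\!G)^{a_4}(J\!\cdot\!K)^{a_5},\qquad V\in\{J,G,K\},\quad b\le N_c, \tag{6}$$

where $b$ is the number of one-body factors.

These monomials are linearly independent. The vectors $\bar J,\bar G,\bar K$ are generically independent. The three $\bar J_r$, whose lengths sum to $1/2$, have five independent rotational invariants. By Eq. (5) these are all determined by the five scalars in Eq. (6), which therefore obey no polynomial relation.

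Normal ordering can be replaced by symmetrization. The difference consists of contractions, each of which merges two lines and multiplies their matrices. A contraction is thus an allowed term with fewer lines and an extra $1/N_c$. By induction on $b$, the change of basis is triangular and respects Eq. (2). Symmetrized products are used from now on.

### B. Orders of the Coefficients

The expansion

$$M=\sum_{\mathcal O}c_{\mathcal O}\,N_c^{1-b}\,\mathcal O \tag{7}$$

is unique, so each $c_{\mathcal O}$ is a definite combination of baryon moments at each $N_c$. For a monomial, let $q$ count the factors $Q$ and $G$, let $k$ count the factors $S$ and $K$, and let $g$ count the factors $G$. Its term in Eq. (7) has the order

$$\boxed{\;N_c^{\,g+1-b}\times\begin{cases}\epsilon^k\eta^{q-1}, & q\ge1,\\ \epsilon^k, & q=0,\ k\ge1,\\ \epsilon/N_c+\eta, & q=k=0.\end{cases}\;} \tag{8}$$

The prefactor follows from $G=O(N_c)$. The first two cases hold because Eqs. (4) and (5) never increase $q$ or $k$.

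For the last case, set $\eta=0$, so that there is exactly one $\hat Q$. It can disappear in three ways:

1. It can occur in ${\rm tr}\,\hat Q\hat S$, which costs $\epsilon/N_c$. This term was noted in Ref. [3].
2. It can be absorbed by $\hat Q\hat S=Q_d\hat S$, or by the terms $\bar J\cdot\bar K$ and $\bar S$ in the last identity of Eq. (5). A factor $S$ or $K$ then remains, and no further reduction removes it. Hence $k\ge1$.
3. It can be absorbed by the term $y(\frac14-\bar J^2)$. This needs a factor $K$ and costs $\epsilon y\sim\epsilon/N_c$.

This establishes Eq. (8).

Each monomial is also allowed by itself at the stated order. For $q\ge1$, the current supplies one $\hat Q$. For $q=0$ and $k\ge1$, the current is placed on a line carrying $\hat S$. For $q=k=0$, one uses ${\rm tr}\,\hat Q\hat S$ or $\hat Q^2-2y\hat Q$. The counting rules therefore leave the coefficients independent.

The choice of Eq. (1) has little effect. Another value of $y$, such as the fixed charges of Ref. [5], adds to $\hat Q$ a multiple of the unit matrix that vanishes at $N_c=3$. The added terms have coefficients $O(\epsilon^k\eta^q)$. They affect only the last case of Eq. (8), and only by a contribution that is zero in QCD.

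### C. Absence of Further Suppression

At large $N_c$, $X=4G/N_c$ becomes a unit vector with commuting components. The light quarks form a symmetric top with axis $X$ and angular momentum $L=J-K$, where $L^2=I(I+1)$ and $L\cdot X=I_3$ [10,14].

For large quantum numbers these operators become classical. The constraints $X^2=1$, $K^2=S^2/4$ and $K\cdot X=J\cdot X-I_3$ leave the five scalars of Eq. (6) free. The terms of highest degree in a sum of distinct monomials therefore cannot cancel. Thus the limits of $\mathcal O/N_c^g$ are independent on the baryon tower, and no combination is demoted at any order.

It remains to show that the 27 monomials with $b\le3$ stay independent at $N_c=\infty$ on the 27 physical moments alone.

**Operators with one vector.** Eighteen of the monomials span $\mathcal AJ+\mathcal BX+\mathcal CK$, with $\mathcal A,\mathcal B,\mathcal C$ quadratic in $I_3$ and $S$. Suppose that all 27 moments of such an operator vanish. The $N\Delta$ and $\Lambda\Sigma^0$ elements make $\mathcal B$ vanish at $(I_3,S)=(\pm\frac12,0)$ and $(0,1)$, so

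$$\mathcal B=\beta_1\left[I_3^2-\tfrac14(1-S)\right]+\beta_2SI_3+\beta_3S(S-1).$$

Between states of equal isospin, $X=I_3L/[I(I+1)]$. It follows that $\mathcal A=-\mathcal BI_3/[I(I+1)]$ on the nine decuplet weights with $S\le2$.

- At $S=0$ the right side is cubic in $I_3$ unless $\beta_1=0$. Hence $\mathcal A$ is $S$ times a linear function.
- At $S=1$ the right side is quadratic in $I_3$ unless $\beta_2=0$. Hence $\mathcal A\propto S(S-1)$.
- At $S=2$ the right side is odd in $I_3$. Hence $\beta_3=0$ and $\mathcal A=0$.

Finally $\mathcal C$ vanishes on the six weights with $S\ge1$, so $\mathcal C=0$.

**Operators with three vectors.** The $Z$'s annihilate the preceding eighteen operators at $N_c=\infty$ if $3t$ is changed to $\frac{12}5t$ in $Z_p$ and $Z_n$. This follows from $(p,\Delta^+,t_p)=(\frac13,\frac15,\frac13)$ for $X$. It suffices to show that the other nine operators are independent on the $Z$'s, and this can be done by isospin.

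The isoscalars $J^2J$, $D_K$, $O_K$ and $[KK]$ do not depend on $N_c$, and are independent by Table I. The isovectors give

| | $Z_p$ | $Z_{\Sigma^+}$ | $Z_{\Xi^0}$ | $Z_w/\tau_X$ |
|---|---|---|---|---|
| $O_X$ | 9/5 | 9/8 | −3/2 | −27/4 |
| $D_X$ | 0 | 9/8 | 3/2 | 9/4 |
| $[KX]$ | 0 | 9/8 | 0 | −9/4 |
| $[XK]$ | 0 | 0 | 3/2 | 0 |

where $\tau_X=-w_X\ne0$ are the values for $X$. This matrix is nonsingular.

Only $[XX]=I_3X+(K\cdot X)X$ has an isotensor part. For $I=1$, the traceless part of $X^iX^j$ is a nonzero multiple of $3I_3^2-2$ times that of $\{L^i,L^j\}$. On the three $Z_\Sigma$, $[XX]$ is therefore proportional to $(3I_3^2-2)(D_K-[KK])$. Each $Z_\Sigma$ equals $9/4$ on $D_K-[KK]$, so $Z_{\Sigma^+}-2Z_{\Sigma^0}+Z_{\Sigma^-}\neq0$. This completes the proof of independence.

**Optimality.** The $27\times27$ matrix of elements of $\mathcal O/N_c^g$ thus has an inverse with a finite limit. Any combination of the 27 moments whose weights have finite limits equals

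$$\sum_{b\le3}r_{\mathcal O}(N_c)\,c_{\mathcal O}\,N_c^{g+1-b},$$

and the limiting weights determine the $r_{\mathcal O}(\infty)$ invertibly. As in Refs. [1,5,8], operators with $b>3$ are dropped because they are absent in QCD. Including them could only weaken a relation.

Since the $c_{\mathcal O}$ are independent, the combination is no more suppressed than any term with $r_{\mathcal O}(\infty)\ne0$. Consequently, *the number of relations with independent large-$N_c$ limits that hold to a given accuracy cannot exceed the number of monomials with that accuracy in Eq. (8).*

## IV. Results

For $N_c=3$, Eq. (6) contains 27 operators. The relations are simplest in terms of $U$-spin and isospin. Since $J$, $Q$ and $G$ are $U$-spin singlets, a monomial has $U$-spin rank at most $k$. Similarly, it has isospin at most $q$.

The following combinations vanish on all operators with $k=0$:

$$\begin{aligned}
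o_+&=\Sigma^+-p, & o_0&=\Xi^0-n, & o_-&=\Xi^--\Sigma^-,\\
o_m&=3(\Lambda-\Sigma^0)-2w, & d_0&=\Xi^{*0}-\Delta^0, & d_-&=\Xi^{*-}-\Sigma^{*-},\\
\kappa&=3\Lambda-\Sigma^0-n-\Xi^0.
\end{aligned}\tag{9}$$

Six combinations vanish for $k\le1$:

$$\begin{aligned}
E_1&=n+\Xi^0-\tfrac12(3\Lambda+\Sigma^0)-w, & E_2&=\Delta^0-2\Sigma^{*0}+\Xi^{*0},\\
E_3&=t_n+t_{\Xi^0}-t_{\Sigma^0}-\tau, & E_4&=\Delta^--2\Sigma^{*-}+\Xi^{*-},\\
E_5&=t_{\Xi^-}-t_{\Sigma^-}, & E_6&=\Delta^--3\Sigma^{*-}+3\Xi^{*-}-\Omega^-.
\end{aligned}\tag{10}$$

Here $E_1=0$ is the Okubo relation [12,16]. Six combinations vanish for $q\le1$:

$$\begin{aligned}
F_1&=\Sigma^+-2\Sigma^0+\Sigma^-, & F_2&=\Delta^+-2\Delta^0+\Delta^-,\\
F_3&=\Sigma^{*+}-2\Sigma^{*0}+\Sigma^{*-}, & F_4&=t_p-t_n,\\
F_5&=t_{\Sigma^+}-2t_{\Sigma^0}+t_{\Sigma^-}, & F_6&=\Delta^{++}-3\Delta^++3\Delta^0-\Delta^-.
\end{aligned}\tag{11}$$

Table IV gives the hierarchy, which can be verified by substitution from Tables I–III. Each combination receives contributions only from terms at least as suppressed as its row in each of $\epsilon$, $\eta$ and $1/N_c$. Within a row, the combinations are independent on the listed operators. The 27 combinations are therefore independent, and they saturate the bound of Section III C.

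### A. Comparison with Earlier Hierarchies

Write the order of an $SU(3)$-breaking term as $\epsilon^k/N_c^{\,a}$, with $\eta=0$. The sorted exponents $a$ are:

| Order in $SU(3)$ breaking | Ref. [1], Table VIII | This work |
|---|---|---|
| first | −1, 0, 0, 0, 1, 1, 1, 1, 1, 2, 2 | 0, 0, 1, 1, 1, 1, 1, 2, 2, 2, 3 |
| second | 0, 1, 1, 2, 2 | 1, 1, 2, 2, 2 |
| third | 2 | 2 |

Eight of the seventeen exponents increase. No $SU(3)$ relation is violated at order $N_c$, and only two breaking operators survive at order $N_c^0$. Among the isospin-violating terms, $QG/N_c$ is $O(N_c^0)$. This agrees with Ref. [5], whereas Table IX of Ref. [1] lists it at $1/N_c$.

The joint expansion of Ref. [5] has seven operators through orders $\epsilon$ and $1/N_c$, and twelve through $\epsilon/N_c$. The minimal numbers are six and eleven. The ten isospin-conserving levels beyond $\epsilon/N_c$ were not resolved there.

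Two of the new relations are

$$3Z_p+6Z_n-Z_{\Sigma^+}-Z_{\Sigma^0}+2Z_{\Sigma^-}-3Z_w=O\!\left(\frac{\epsilon}{N_c^3},\frac{\eta}{N_c^2}\right), \tag{12}$$

$$3\left[n+\Xi^0-\tfrac32\Lambda-\tfrac12\Sigma^0-\sqrt3\,\Lambda\Sigma^0\right]-2\left[\Delta^--2\Sigma^{*-}+\Xi^{*-}\right]=O\!\left(\frac{\epsilon^2}{N_c^2}\right). \tag{13}$$

Neither earlier hierarchy contains a level of order $1/N_c^3$. Equation (13) ties the violation of the Okubo relation to the violation of equal spacing in the decuplet, and it holds to all orders in isospin breaking.

### B. Measured Moments

The experimental values are those compiled in Ref. [1], with $\Sigma^0=(\Sigma^++\Sigma^-)/2$. The accuracy of a combination is its magnitude divided by the mean of its positive and negative parts. The expected accuracy is its order divided by $N_c$, evaluated here with $\epsilon=0.3$.

| Combination | Order | Expected | Measured |
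|---|---|---|---|
| $o_+$ | $\epsilon$ | 10% | $12.8\pm0.4\%$ |
| $\kappa$ | $\epsilon$ | 10% | $19.8\pm0.7\%$ |
| $5o_++4o_0-o_--\kappa$ | $\epsilon/N_c$ | 3% | $0.9\pm0.4\%$ |
| $o_++2o_0-5o_-+3\kappa$ | $\epsilon/N_c$ | 3% | $3.4\pm0.7\%$ |
| $E_1$ | $\epsilon^2/N_c$ | 1% | $6\pm4\%$ |

These percentages depend on the choice of combinations and are only indicative. The fourth line measures $QK$, which is counted as $O(\epsilon N_c^0)$ in Ref. [5]. Its size is consistent with the additional $1/N_c$.

The eleven operators through order $\epsilon/N_c$ leave two relations among the thirteen measured moments. One is $E_1=0$. To find the other, define

$$\begin{aligned}
W&=t_p+t_{\Sigma^+}-\tfrac43\tau, & W_0&=-\tfrac56\kappa-\tfrac12(o_+-o_-),\\
Y&=\Delta^{++}+2\Omega^-, & Y_0&=3(p+n+\Sigma^-)+\tfrac94(o_++2o_0-\kappa)+\tfrac{15}4o_-.
\end{aligned}$$

Both $W-W_0$ and $Y-Y_0$ vanish on $J$ and on the four $SU(3)$-symmetric operators. On $(K,SG,SJ,QK,[KG])$,

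$$\begin{aligned}
W&=\left(-\tfrac13,-\tfrac13,0,-\tfrac13,-\tfrac12\right),\\
Y&=\left(3,-3,9,-3,-\tfrac{15}4\right),\\
p+n+\Sigma^-&=\left(-\tfrac16,-\tfrac16,\tfrac12,\tfrac16,\tfrac1{24}\right),
\end{aligned}$$

and $[GK]$ gives the same values as $[KG]$. By Table II, both differences vanish on the first four of these operators. On the last they are $-11/24$ and $-21/16$. Hence

$$W-W_0=\frac{22}{63}\,(Y-Y_0)+O\!\left(\frac{\epsilon^2}{N_c},\frac{\epsilon}{N_c^2},\eta\right). \tag{14}$$

This sum rule fails on $SQJ$, which is one of the twelve operators of Ref. [5], so it does not follow from that truncation. Experimentally, its two sides are $(0.42\pm0.49)\,\mu_N$ and $(0.11\pm0.19)\,\mu_N$. They agree, although the error on $\Lambda\Sigma^{*0}$ makes the test weak.

### C. Chiral Corrections

The expansion in $\epsilon$ is made about a symmetric point with massive mesons. Near the chiral limit the coefficients are nonanalytic, and $\epsilon^k$ should not be read as $m_s^k$. The rule of Ref. [1] that $m_q^{1/2}$ terms contain no flavor singlet or $\mathbf{27}$ is separate information and remains valid.

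The combinations $E_i$ are assigned to two or more loops in Ref. [1], where $SU(3)$ splittings of the internal baryons are omitted. For $E_1$, violation at one loop is known [17,18]. The effect of these splittings can be found for all six combinations at once.

Let $B_r^j=u^\dagger\sigma^jr$ for $r=d,s$, and let $g_0=3g_A/5$ be the leading axial coupling. In nuclear magnetons, the graph with the photon on a charged meson is [16,3]

$$\delta M^i=\frac{g_0^2m_N}{8\pi f^2}\sum_r\frac i2\,\varepsilon^{ijk}\left(B_r^j\,\mathcal F_r\,B_r^{k\dagger}+B_r^{k\dagger}\,\mathcal F_r\,B_r^j\right),$$

$$\mathcal F_r=M_r-\frac\delta\pi\left(\ln\frac{M_r^2}{\mu^2}+2\right)+O(\delta^2).$$

Here $M_d=M_\pi$ and $M_s=M_K$, and $\delta$ is the intermediate baryon mass minus the mean external mass. Take the mass operator $H=h_0+h_1S+h_2J^2+h\,J\cdot K$, with $h=M_\Lambda-M_\Sigma$.

The $B_r$ form a $U$-spin doublet. Rank two therefore requires both $M_K\ne M_\pi$ and an insertion of $S$ or $J\cdot K$. It can be computed from the pion graph with $\ln(M_\pi^2/M_K^2)$ in place of the bracket in $\mathcal F_r$. The operators $S$ and $K$ commute with $B\equiv B_d$, and

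$$[J\!\cdot\!K,B^k]=i\varepsilon^{mkl}K^mB^l,\qquad [B^j,B^{l\dagger}]=2I_3\delta^{jl}+2i\varepsilon^{jlm}L^m .$$

The insertion of $\delta$ then gives

$$\frac i4\varepsilon^{ijk}\left([B^j,[hJ\!\cdot\!K,B^{k\dagger}]]+[B^{k\dagger},[hJ\!\cdot\!K,B^j]]\right)=2hI_3K^i .$$

Using $I_3=Q+(S-1)/2$, one obtains

$$\delta M=-\frac{g_0^2\,m_N\,(M_\Sigma-M_\Lambda)}{8\pi^2f^2}\,\ln\frac{M_K^2}{M_\pi^2}\;SK+(\text{terms of $U$-spin rank}\le1). \tag{15}$$

Thus $E_1,\dots,E_5$ are all nonzero at one loop, at order $m_s\ln(m_s/m_{u,d})$. The coefficient of $SK$ is about $-0.15\,\mu_N$. This is not a numerical prediction, since the splittings are not small compared with $M_\pi$, and its sign is opposite to that of the measured $E_1=(0.22\pm0.14)\,\mu_N$. The term cancels exactly in Eq. (13) and in the other relations of orders $\epsilon^2/N_c^2$ and $\epsilon^3/N_c^2$.

## V. Conclusions

The order of every term in the baryon magnetic moment operator is given by Eq. (8), for any $N_c$ and to all orders in the quark mass differences. The coefficients are independent and no combination of operators is demoted. A stronger hierarchy would therefore need information beyond flavor covariance and large-$N_c$ counting.

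For QCD, eight levels of the hierarchy of Ref. [1] gain a power of $1/N_c$. The joint expansion of Ref. [5] is shortened by one operator and carried to completion. Equations (12)–(14) are among the consequences.

The suppressions are parametric, and numerical factors can matter at $N_c=3$. Present data are consistent with the levels that they test. A better measurement of $\Sigma^{*0}\to\Lambda\gamma$ would sharpen the test of Eq. (14). The most suppressed relations involve unmeasured moments and are natural targets for lattice QCD.

## Tables

**Table I.** One-body matrix elements and values of the $Z$'s for $N_c=3$. The transition entry in column $w$ is $\tau$. On $D_V$ and $O_V$, the $Z$'s equal $\frac{15}4v^*-\frac94v$ and $-\frac94v^*+\frac{27}4v$, respectively. Here $v$ is the octet row of $V$, and $v^*=Q/2$ for $V=G$ or $S/2$ for $V=K$.

| | $p$ | $n$ | $\Sigma^+$ | $\Sigma^0$ | $\Sigma^-$ | $\Lambda$ | $w$ | $\Xi^0$ | $\Xi^-$ |
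|---|---|---|---|---|---|---|---|---|---|
| $Q$ | 1 | 0 | 1 | 0 | −1 | 0 | 0 | 0 | −1 |
| $S$ | 0 | 0 | 1 | 1 | 1 | 1 | 0 | 2 | 2 |
| $G$, octet | 1/2 | −1/3 | 1/2 | 1/6 | −1/6 | −1/6 | −1/2 | −1/3 | −1/6 |
| $K$, octet | 0 | 0 | −1/6 | −1/6 | −1/6 | 1/2 | 0 | 2/3 | 2/3 |
| $G$, transition | 1/3 | 1/3 | 1/3 | 1/6 | 0 | | 1/2 | 1/3 | 0 |
| $K$, transition | 0 | 0 | −1/3 | −1/3 | −1/3 | | 0 | −1/3 | −1/3 |
| $Z$ on $J^2J$ | 9/2 | 9/2 | 9/2 | 9/2 | 9/2 | 9/2 | 0 | 9/2 | 9/2 |
| $Z$ on $[GG]$ | 1/2 | −1/4 | 1/2 | −5/8 | 1/2 | −3/8 | 3/8 | −1/4 | 1/2 |
| $Z$ on $[KG]$ | 0 | 0 | 3/2 | 3/8 | −3/4 | 1/8 | −9/8 | −3/4 | −3/4 |
| $Z$ on $[GK]$ | 0 | 0 | 0 | 0 | 0 | 1/2 | 0 | 3/4 | −3/2 |
| $Z$ on $[KK]$ | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 9/4 | 9/4 |

**Table II.** Values of the combinations in Eq. (9).

| | $K$ | $SG$ | $SJ$ | $QK$ | $[KG]$, $[GK]$ | $SQG$ | $SK$ | $S^2G$ | $SQJ$ |
|---|---|---|---|---|---|---|---|---|---|
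| $o_+$ | −1/6 | 1/2 | 1/2 | −1/6 | −1/8 | 1/2 | −1/6 | 1/2 | 1/2 |
| $o_0$ | 2/3 | −2/3 | 1 | 0 | −1/3 | 0 | 4/3 | −4/3 | 0 |
| $o_-$ | 5/6 | −1/6 | 1/2 | −5/6 | −5/24 | 1/6 | 3/2 | −1/2 | −1/2 |
| $o_m$ | 2 | 0 | 0 | 0 | 0 | 0 | 2 | 0 | 0 |
| $\kappa$ | 1 | 0 | 0 | 0 | 0 | 0 | 1/3 | 2/3 | 0 |
| $d_0$ | 1 | 0 | 3 | 0 | 0 | 0 | 2 | 0 | 0 |
| $d_-$ | 1/2 | −1/2 | 3/2 | −1/2 | −5/8 | 1/2 | 3/2 | −3/2 | −3/2 |

**Table III.** Values of the combinations in Eqs. (10) and (11). They vanish on all other basis operators.

| | $SK$ | $S^2G$ | $S^2J$ | $[KK]$ | $SQK$ | $S^2K$ |
|---|---|---|---|---|---|---|
| $E_1$ | 2/3 | −2/3 | 1 | 1/12 | 0 | 2 |
| $E_2$ | 1 | 0 | 3 | 5/4 | 0 | 3 |
| $E_3$ | −1/3 | 2/3 | 0 | −5/12 | 0 | −1 |
| $E_4$ | 1 | −1 | 3 | 5/4 | −1 | 3 |
| $E_5$ | −1/3 | 0 | 0 | −5/12 | 1/3 | −1 |
| $E_6$ | 0 | 0 | 0 | 0 | 0 | −3 |

| | $QG$ | $[GG]$ | $SQG$ | $Q^2J$ | $Q^2K$ | $Q^2G$ |
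|---|---|---|---|---|---|---|
| $F_1$ | 2/3 | 1/12 | 2/3 | 1 | −1/3 | 1/3 |
| $F_2$ | 1 | 5/4 | 0 | 3 | 0 | 0 |
| $F_3$ | 1 | 5/4 | 1 | 3 | 1 | 0 |
| $F_4$ | 1/3 | 5/12 | 0 | 0 | 0 | 1/3 |
| $F_5$ | 1/3 | 5/12 | 1/3 | 0 | −2/3 | 1/3 |
| $F_6$ | 0 | 0 | 0 | 0 | 0 | 3 |

**Table IV.** The optimal hierarchy. Here $x_+=Z_{\Sigma^+}-Z_p$, $x_0=Z_{\Xi^0}-Z_n$, $x_-=Z_{\Xi^-}-Z_{\Sigma^-}$ and $x_m=3(Z_\Lambda-Z_{\Sigma^0})-2Z_w$.

| Order | Operators | Combinations |
|---|---|---|
| $N_c$ | $G$ | $p-n$ |
| $1/N_c$ | $QJ,\ D_G,\ O_G$ | $\Delta^+-\Delta^--3t_n+Z_n$; $\ Z_p+2Z_n$; $\ Z_p-Z_{\Sigma^-}$ |
| $\epsilon$ | $K,\ SG$ | $\kappa$; $\ o_+$ |
| $\epsilon/N_c$ | $SJ,\ QK,\ [KG],\ [GK]$ | $5o_++4o_0-o_--\kappa$; $\ o_++2o_0-5o_-+3\kappa$; $\ x_+$; $\ x_-$ |
| $\epsilon/N_c+\eta$ | $J$ | $\Delta^0$ |
| $\epsilon/N_c^2$ | $SQJ,\ D_K,\ O_K$ | $2o_++3o_0+o_--\frac12o_m-\frac13d_0-\frac73d_-$; $\ x_++2x_0+x_-$; $\ x_m+x_--x_+$ |
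| $\epsilon/N_c^3+\eta/N_c^2$ | $J^2J$ | Eq. (12) |
| $\epsilon^2/N_c$ | $SK,\ S^2G$ | $E_1$; $\ E_2$ |
| $\epsilon^2/N_c^2$ | $S^2J,\ [KK],\ SQK$ | $3E_1-2E_4$; $\ E_2+3E_5$; $\ E_1+E_3+E_5$ |
| $\epsilon^3/N_c^2$ | $S^2K$ | $E_6$ |
| $\eta$ | $QG,\ [GG]$ | $F_1$; $\ F_2$ |
| $\eta\epsilon/N_c$ | $SQG$ | $F_3-F_2$ |
| $\eta/N_c^2$ | $Q^2J$ | $3F_2-9F_4+F_6$ |
| $\eta\epsilon/N_c^2$ | $Q^2K$ | $F_3-F_2-3(F_5-F_4)$ |
| $\eta^2/N_c$ | $Q^2G$ | $F_6$ |
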